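# Planar skyline queries cost more than constant time per point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brodal and Larsen proved that planar range skyline counting takes $\Theta(\lg n/\lg\lg n)$ time in near-linear space. We strengthen their lower bound to an output-sensitive one, and we match the new bound within a factor $O(\lg\lg\lg n)$. In particular, query time $F(n)+O(k)$, where $k$ is the skyline size, forces $F(n)=\Omega(\lg n/\lg\lg n)$. This is tight, and it separates skyline reporting from ordinary orthogonal range reporting.

## 1. Introduction

Let $P$ be a set of at most $n$ points in $[n]^2$, where $[n]=\{0,\dots,n-1\}$. A point *dominates* another if it is at least as large in both coordinates. The *skyline* of a query rectangle consists of the points of $P$ in the rectangle that no other such point dominates. Its size is denoted by $k$. A query counts or reports the skyline.

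For a structure with $S\ge n$ cells of $w\ge\lg n$ bits, put
$$H=\frac{\lg n}{\lg(Sw/n)}.$$
*Near-linear space* means $S=n\lg^{O(1)}n$ and $w=\Theta(\lg n)$. In that case $H=\Theta(\lg n/\lg\lg n)$.

### Previous results

- Brodal and Larsen [3] count in $O(\lg n/\lg\lg n)$ time with $O(n)$ words and prove an $\Omega(H)$ cell-probe lower bound. They also report in $O(\lg n/\lg\lg n+k)$ time with $O(n\lg^\varepsilon n)$ words.
- The range successor structure of Nekrich and Navarro [10] gives time $O((k+1)\lg\lg n)$ with $O(n\lg^\varepsilon n)$ words.
- For reporting in near-linear space, the best RAM lower bound I know of is $\Omega(\lg\lg n+k)$. It comes from predecessor search [13].
- Kushwaha and Nekrich [8] recently obtained $O(\lg\lg n)$ time for top-open counting and an $\Omega(\lg n/\lg\lg n)$ bound for bottom-open counting. The reporting lower bound of Kejlberg-Rasmussen et al. [7] concerns external-memory structures with indivisible points.

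The hard queries of [3] have $k=\Theta(H)$. All these results therefore leave open query time $O(\lg\lg n+k)$, which is attainable for ordinary range reporting [1].

### New results

**Theorem 1.** Let $n$ be sufficiently large, let $3\le k\le H$, and put $\varphi=\lg(4H/k)$. Suppose a cell-probe structure uses $T$ probes to count the skyline of every query $(-\infty,x]\times(-\infty,y]$ whose skyline has at most $k$ points. Then
$$T=\Omega\!\left(k\,\frac{\varphi}{\lg\varphi}\right).$$
This holds even for randomized structures with error probability $1/3$.

The lower bound of [3] is the endpoint $k=\Theta(H)$.

**Corollary 2.** The following hold for skyline counting and reporting in near-linear space.

1. Query time $F(n)+O(k)$ requires $F(n)=\Omega(\lg n/\lg\lg n)$.
2. For constant $0<\varepsilon<1$, query time $O(\lg^{1-\varepsilon}n)+k\,c(n)$ requires $c(n)=\Omega(\lg\lg n/\lg\lg\lg n)$.

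*Proof.* For (1), take $k=\lfloor H/C\rfloor$, with the constant $C$ so large that the bound of Theorem 1 exceeds the $O(k)$ term by $k$. For (2), take $k=\lceil\lg^{1-\varepsilon}n\rceil$. ∎

**Theorem 3.** For every constant $\varepsilon>0$, there is a word-RAM structure of $O(n\lg^\varepsilon n)$ words of $\Theta(\lg n)$ bits that reports the skyline of any rectangle in time
$$O\!\left((k+1)\lg\Big(2+\frac{H}{k+1}\Big)\right).$$
It counts the skyline in the minimum of this time and $O(H)$.

This time is $o(\lg n/\lg\lg n)$ whenever $k=o(\lg n/\lg\lg n)$. For example, at $k=\lg n/(\lg\lg n)^2$ it beats both earlier bounds by a factor $\Theta(\lg\lg n/\lg\lg\lg n)$. Theorems 1 and 3 differ by a factor $O(\lg\varphi)=O(\lg\lg\lg n)$, and I do not close this gap.

### Approach and credits

Section 3 constructs a problem that needs more than $t$ probes but can be represented with at most three skyline points per query. Section 4 packs $d$ copies of it into one skyline instance. Section 5 shows that their costs add.

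The digit layering and the doubling of marked points come from [12, 3]. Hiding the relevant segment of a query, and publishing cells, follow the predecessor lower bounds of Pătraşcu and Thorup [13]. We also use cell sampling [11] and Marton's coupling [9]. The new ingredients are a probe elimination argument for queries drawn from sparse random product sets, and the direct-sum argument.

## 2. Two tools

We write $\operatorname{av}_\nu$ for the average under a distribution $\nu$, and identify a finite set with its uniform distribution. The indicator of a statement $\mathcal E$ is $\mathbf 1[\mathcal E]$.

**Lemma 4 (coupling).** Let $z_1,\dots,z_m,Y$ be independent, and let $Z$ be any random variable with entropy at most $\beta$. There is a copy $z^*$ of $z$, independent of $(Y,Z)$, such that for every nonempty index set $I$,
$$\operatorname{av}_{i\in I}\Pr[z_i\ne z_i^*]\le\sqrt{\beta/|I|}.$$

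*Proof.* Given $(Y,Z)$, generate the pairs $(z_i,z_i^*)$ in order. At step $i$, maximally couple the law of $z_i$ given $(Y,Z,z_{<i})$ with its unconditional law. The inequalities of Pinsker and Jensen give
$$\Pr[z_i\ne z_i^*]^2\le I(z_i;Z\mid Y,z_{<i}).$$
The right-hand sides sum to at most $\beta$. Now apply Cauchy–Schwarz. ∎

**Trimming.** Suppose certain partial sums of a nonnegative weight function must satisfy upper bounds. We can enforce the bounds by scaling down the weights in each violated sum. The total loss is at most the sum of the original excesses. We estimate excesses by
$$\mathbb EX\le\lambda\quad\Longrightarrow\quad \mathbb E(X-2\lambda)_+\le \operatorname{Var}(X)/\lambda.\tag{1}$$

## 3. The box problem

### 3.1 Definition

Fix positive integers $t,a,M$, and let $R=2^a$ and $h=100t$. Start with $r_{t+1}=a$ and $u_{t+1}=0$. For every $j$, let
$$b_j=300t^2r_j,\qquad \ell_j=hu_j+b_j.$$
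For $j=t,\dots,1$, define
$$s_j=9tr_{j+1}+\mathbf 1[j<t]\,\ell_{j+1},\qquad u_j=s_j+\ell_{j+1},\qquad r_j=(9t+1)r_{j+1}+u_j.$$

Consider a forest with $M$ roots and levels $1,\dots,t+1$. A node $v$ at level $j\le t$ has one child $(v,\alpha,\beta)$ for each pair of $s_j$-bit strings. Let $M_j$ be the number of nodes at level $j$. Put
$$E_j=2^{u_j}M_j,\quad K_j=M_j\quad(j\le t),\qquad K=K_{t+1}=2^{\ell_{t+1}}M_{t+1},\qquad G=2^{\ell_1}.$$
The definitions give
$$K_{j+1}=2^{9tr_{j+1}}E_j,\qquad K_j2^{r_j}=KR.\tag{2}$$
They also give $\ell_j\le400t^2r_j$ and $10r_{j+1}\le r_j\le900t^2r_{j+1}$. Hence
$$R^{300}\le G\le R^{(30t)^{2t+2}},\qquad KR\le MG.\tag{3}$$

The *data* consist of the following independent random objects.

- Each node $v$ at level $j\le t$ has a *shift*. It consists of a uniform $o_v\in\{0,\dots,h-1\}$ and two uniform strings $\pi_v,\pi'_v$ of length $o_vu_j$.
- Each such node has uniform *suffixes* $f(v,z),f'(v,z)\in\{0,1\}^{\ell_j}$ for every $z\in\{0,1\}^{u_j}$.
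- Each pair of a leaf $v$ and a string $y\in\{0,1\}^{\ell_{t+1}}$ has a uniform *answer bit*. There are $K$ answer bits.

A *level-$j$ query* is a triple $(v,x,y)$ with $v$ at level $j$ and $x,y\in\{0,1\}^{\ell_j}$. A level-$(j+1)$ query is lifted to level $j$ by
$$\operatorname{lift}\big((v,\alpha,\beta),x,y\big)=\big(v,\ \pi_v\,\alpha x\,f(v,\alpha x),\ \pi'_v\,\beta y\,f'(v,\beta y)\big),$$
where both concatenations are truncated to their first $\ell_j$ bits.

In the **box problem**, a uniform level-$(t+1)$ query $(v,x,y)$ is lifted to level 1. Given the lifted query, the algorithm must return the answer bit of $(v,y)$.

We use two facts.

**(F1)** Averaged over the data, the lifted query is uniform. Indeed, a lift with a random shift and random suffixes preserves uniformity.

**(F2)** Read strings as integers, most significant bit first. The lifted queries of a leaf form a product $\mathcal X\times\mathcal Y$ with $|\mathcal X|=|\mathcal Y|=2^{\ell_{t+1}}$. Different leaves under one root have disjoint bounding boxes. Indeed, at the node where their paths split, common prefixes are followed by different pairs $(\alpha,\beta)$.

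**Proposition 5.** There is an absolute constant $C_0$ for which the following holds. Assume $R\ge C_0t^4$ and $M\ge R$. Assume the memory has at most $KR$ cells, and that an address, a cell content and a number in $\{0,\dots,t\}$ together fit in $R/t$ bits.

Then every deterministic $t$-probe algorithm solves the box problem with probability less than $0.6$. This remains true if it may read, for free, $M/R$ bits of advice that depend on the data.

### 3.2 The invariant

We may assume that the algorithm makes exactly $t$ probes on every input. For a query $q$ at any level, let $C_\sigma(q)$ be the $\sigma$-th cell probed on its lift to level 1.

For $j\le t$, let $\mu_j$ be the distribution that picks a uniform level-$j$ node $v$, and uniform strings $x,y$ beginning with $\pi_v,\pi'_v$ respectively. Let $\mu_{t+1}$ be uniform. Thus $\mu_{t+1}$ is the actual query distribution.

A *horizontal line* at level $j$ is a set of queries obtained by fixing $v$, $y$, and all but the last $b_j$ bits of $x$. Vertical lines are defined symmetrically.

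Let $U$ be a set of cells, and let $\gamma$ map level-$j$ queries to $[0,1]$. Call $(U,\gamma)$ *$j$-light* if
$$\operatorname{av}_L\big(\gamma\,\mathbf 1[C_\sigma=c]\big)\le\theta_j:=2^{-6tr_j}$$
for every line $L$, every $\sigma<j$ and every $c\notin U$.

**Lemma 6.** For each $j\le t+1$ there is a $j$-light pair, given by a randomized function of the data, such that
$$\mathbb E|U|\le K_j/R^2,\qquad \mathbb E\operatorname{av}_{\mu_j}\gamma\ge1-\frac{j-1}{20t}.$$

The proof uses the following operation.

**Sampling at rate $p$.** Fix the data and a $j$-light pair. Independently for each $\sigma<j$ and $c\notin U$, let $\xi_\sigma(c)$ be $1/p$ with probability $p$, and $0$ otherwise. For $c\in U$, let $\xi_\sigma(c)=1$. Define
$$W(q)=\prod_{\sigma<j}\xi_\sigma(C_\sigma(q)).$$
Then $\mathbb EW(q)=1$ for every $q$.

The *record* of the sample consists of the advice, the cells of $U$, and the sampled cells with their indices $\sigma$. Cell contents are included. The record and the data of levels less than $j$ together determine $W(q)$ for every level-$j$ query. When $W(q)>0$, they also determine the first $j-1$ probes, their contents, and the algorithm's next action.

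Let $\nu$ be a mixture of uniform distributions on lines, and let $\mathcal A$ be a set of queries fixed before the sampling. Then
$$\operatorname{Var}\big(\operatorname{av}_\nu(W\gamma\mathbf 1_{\mathcal A})\big)\le t\theta_jp^{-t}\,\operatorname{av}_\nu(\gamma\mathbf 1_{\mathcal A}).\tag{4}$$
To see this, note that $W(q)$ and $W(q')$ have covariance at most $p^{-t}$. They are independent unless $C_\sigma(q)=C_\sigma(q')\notin U$ for some $\sigma<j$. For fixed $q$, lightness bounds the $\gamma$-mass of such $q'$ by $t\theta_j$.

### 3.3 Proof of Lemma 6

For $j=1$, take $U=\emptyset$ and $\gamma\equiv1$.

Suppose $(U,\gamma)$ has been constructed for some $j\le t$. Put
$$r=r_{j+1},\qquad\lambda=\theta_{j+1}/4,\qquad\eta=t\,2^{-3tr_j}.$$
Since $r_j\ge10r$, we have $\theta_j\le\lambda$, and both $t\eta/\lambda$ and $\sqrt\eta$ are $O(1/R)$. All implied constants are absolute.

#### Step 1: probe $j$ rarely finds the hidden segment

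Sample at rate $2^{-3r_j}$, obtaining weights $W$ and a record $Z$. By (2), the expected length of $Z$ is $O(M_j/R)$, and hence so is its entropy. The factor $t\theta_jp^{-t}$ in (4) equals $\eta$.

For $q=(v,x,y)$ and $1\le i\le h$, let $\Gamma_i(q)$ be the set of queries with the same $v$, the same $y$, and the same first $iu_j$ bits of $x$. It is a union of horizontal lines. For each such set $\Gamma$, define a list of cells
$$\mathcal L(\Gamma)=\{c:\operatorname{av}_\Gamma(W\,\mathbf 1[C_j=c])\ge\lambda/2\}.$$
For fixed data, the expected size of this list is at most $2/\lambda$.

For $q$ in the support of $\mu_j$, call $\Gamma_{o_v+1}(q)$ its *horizontal strip*. Also put
$$\mathcal L(v,y)=\bigcup_{1\le i\le o_v}\mathcal L(\Gamma_i(q)).$$
This set does not depend on $x$, because $x$ begins with $\pi_v$.

Let $\Gamma$ be the strip of $q$, and let $c=C_j(q)$. Call $q$ *critical* if
$$c\notin\mathcal L(v,y)\quad\text{and}\quad m(\Gamma,c):=\operatorname{av}_\Gamma(\gamma\,\mathbf 1[C_j=c])\ge\lambda.$$
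We bound the $\gamma$-mass of the critical queries.

For a node $v$ and any possible shift $z=(o,\pi,\pi')$, let $F(v,z)$ be the average of
$$W(q)\cdot\mathbf 1\big[o+1\text{ is the least }i\text{ with }C_j(q)\in\mathcal L(\Gamma_i(q))\big]$$
over the queries at $v$ with prefixes $\pi,\pi'$. The function $F$ is determined by $Z$ and the data of levels less than $j$.

If $z$ is an independent random shift, then $q$ is uniform at $v$ and independent of $o$. In that case $\mathbb EF(v,z)\le1/h$. Lemma 4, applied to the $M_j$ actual shifts $z_v$, therefore gives
$$\mathbb E\operatorname{av}_v\min\{1,F(v,z_v)\}\le1/h+O(R^{-1/2}).$$

By (4) and Chebyshev's inequality, a pair $(\Gamma,c)$ with $m(\Gamma,c)\ge\lambda$ satisfies
$$\operatorname{av}_\Gamma(W\,\mathbf 1[C_j=c])\ge m(\Gamma,c)/2$$
except with probability $4\eta/\lambda$. When this inequality holds, $c\in\mathcal L(\Gamma)$. The critical mass belonging to the pair is then at most twice the pair's contribution to $F(v,z_v)$.

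The critical mass conditional on a node is also at most 1. So the expected critical $\gamma$-mass under $\mu_j$ is at most $2/h+O(R^{-1/2})$.

Define vertical strips, lists $\mathcal L'(v,x)$ and vertical criticality symmetrically. Obtain $\gamma'$ from $\gamma$ by zeroing all queries that are critical in either direction. The expected loss is at most $4/h+O(R^{-1/2})$.

Every horizontal strip $\Gamma$ now satisfies
$$\operatorname{av}_\Gamma(\gamma'\,\mathbf 1[C_\sigma=c])\le\lambda\qquad\text{for }\sigma\le j,\ c\notin U\cup\mathcal L(v,y).\tag{5}$$
For $\sigma<j$ this follows from lightness, and for $\sigma=j$ from the definition of $\gamma'$. The symmetric statement holds for vertical strips.

Let $U^+$ be the union of $U$, the lists $\mathcal L(v,y)$ for the $E_j$ pairs $(v,y)$ that occur in actual lifts, and the corresponding $E_j$ vertical lists. By (2),
$$\mathbb E|U^+|\le \frac{K_j}{R^2}+\frac{4hE_j}{\lambda}=\frac{K_j}{R^2}+16h\,2^{-3tr}K_{j+1}\le\frac{K_{j+1}}{R^2}.$$

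#### Step 2: replace $\gamma'$ by weights with a short description

Take a second, independent sample for $(U,\gamma)$ at the larger rate $2^{-(9t+3)r}$. Call its weights $W'$ and its record $Z'$. Then $W'\le2^{12t^2r}$, and the factor in (4) is at most $\eta$. By (2), the pair $(Z,Z')$ has entropy $O(E_j/R)$.

Let the *view* consist of $Z$, $Z'$, the data of levels less than $j$, and the level-$j$ shifts.

Consider functions $0\le\omega\le W'$ on the support of $\mu_j$ such that every horizontal strip satisfies
$$\operatorname{av}_\Gamma\omega\le1,\qquad\operatorname{av}_\Gamma(\omega\,\mathbf 1[C_\sigma=c])\le2\lambda\quad\text{for }\sigma\le j,\ c\notin U\cup\mathcal L(v,y),\tag{6}$$
and every vertical strip satisfies the symmetric conditions. Among these, let $\omega$ be the lexicographically first maximizer of $\operatorname{av}_{\mu_j}\omega$. The view determines all the constraints, so *the view determines $\omega$*.

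Trimming $W'\gamma'$ produces a feasible function. By (1), (4) and (5), the expected total excess on a strip is at most $\sqrt\eta+t\eta/\lambda$. Hence
$$\mathbb E\operatorname{av}_{\mu_j}\omega\ge\mathbb E\operatorname{av}_{\mu_j}\gamma'-O(1/R).$$

#### Step 3: pass to independent suffixes

Call the level-$j$ suffixes and the level-$(j+1)$ shifts the *secrets*. They form three families: the $f$-values, the $f'$-values and the shifts. The last family is absent when $j=t$. Each family that is present has at least $E_j$ members.

By Lemma 4, there are *starred* secrets, independent of the view, that differ from the actual ones on an expected $O(R^{-1/2})$ fraction of each family. They define a map $\operatorname{lift}^*$ and a distribution $\mu^*_{j+1}$. Put
$$\omega^*(q)=\omega(\operatorname{lift}^*q).$$

Fix the view. Averaged over the starred secrets, the starred lift of a query from $\mu^*_{j+1}$ has distribution $\mu_j$. Therefore
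$$\mathbb E\operatorname{av}_{\mu^*_{j+1}}\omega^*=\operatorname{av}_{\mu_j}\omega.$$

Consider a horizontal line $L$ at level $j+1$. Condition on the starred shifts and on the single starred $f'$-value that $L$ uses. The $2^{b_{j+1}}$ starred lifts of its queries now share a pair $(v,y)$. They are independent, and each is uniform in a horizontal strip.

For $\sigma\le j$ and $c\notin U\cup\mathcal L(v,y)$, define
$$X_{\sigma,c}=\operatorname{av}_{q\in L}\big(\omega^*(q)\,\mathbf 1[C_\sigma(\operatorname{lift}^*q)=c]\big).$$
By (6) and independence,
$$\mathbb EX_{\sigma,c}\le2\lambda,\qquad\sum_{\sigma,c}\mathbb EX_{\sigma,c}\le t,\qquad\operatorname{Var}X_{\sigma,c}\le2^{-288t^2r}\,\mathbb EX_{\sigma,c}.$$
Trim $\omega^*$ so that $X_{\sigma,c}\le4\lambda=\theta_{j+1}$ on all horizontal lines, and do the same for vertical lines. By (1), the expected loss is $O(1/R)$.

#### Step 4: return to the actual suffixes

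Each level-$(j+1)$ query uses one secret from each family: its two suffixes and the shift of its node. Zero the trimmed weight of every query that uses a secret whose starred and actual values differ. Call the resulting function $\omega^\circ$. We show that the expected loss is $O(R^{-1/4})$.

Let $\rho$ be the density of $\mu^*_{j+1}$ relative to the uniform distribution. Then
$$\mathbb E\rho(q)=1,\qquad\rho\le2^{200tr},\qquad\rho\,\omega^*\le2^{212t^2r}.$$
Define the *load* of a secret as the uniform average of $\rho\,\omega^*$ over the queries that use it. Every load has second moment at most 3:

- **A shift.** Condition on its starred value. By (6), the load has mean at most 1. Two terms of the average are independent unless they share a coordinate. At most a $2\cdot2^{-\ell_{j+1}}$ fraction of pairs do so. The variance is thus at most $2\cdot2^{212t^2r-\ell_{j+1}}\le1$.

- **A suffix.** Condition on its starred value and on all starred shifts. The $2^{u_j}$ terms of the average are independent. By (6), the term for $q$ has mean at most $\rho(q)$. If $\bar\rho$ is the average of these densities, the conditional second moment is at most $\bar\rho^2+\bar\rho$. For $j=t$ we have $\bar\rho=1$. For $j<t$, $\bar\rho$ is an average of $2^{s_j}$ independent mean-one variables, one per child involved, each at most $2^{200tr}\le2^{s_j}$. So $\mathbb E\bar\rho^2\le2$.

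Within a family, all secrets are used by equally many queries. The expected loss caused by the family is therefore at most
$$\operatorname{av}_z\mathbb E\big(\operatorname{load}(z)\,\mathbf 1[z\ne z^*]\big)=O(R^{-1/4}),$$
by Cauchy–Schwarz.

Wherever $\omega^\circ$ is positive, the starred and actual lifts agree, and so do the starred and actual densities. This has three consequences:

- $\omega^\circ$ has the same average under $\mu_{j+1}$ as under $\mu^*_{j+1}$.
- $\omega^\circ$ satisfies the $(j+1)$-lightness inequalities for all cells outside $U^+$.
- $\omega^\circ(q)\le W'(\operatorname{lift}q)$ for every $q$.

Define
$$\gamma^+=\mathbb E[\,\omega^\circ\mid\text{data},U,\gamma,Z\,].$$
The second sample was independent, so $\gamma^+\le1$. The conditioning fixes $U^+$, so the lightness inequalities survive the averaging. Thus $(U^+,\gamma^+)$ is $(j+1)$-light.

The total expected loss is at most $4/h+O(R^{-1/4})$. This is at most $1/(20t)$ when $C_0$ is large. ∎

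### 3.4 Proof of Proposition 5

Take the pair given by Lemma 6 for $j=t+1$, and sample at rate $R^{-3}$. The record has entropy $O(K/R)$.

The $K$ horizontal lines $L$ at this level correspond to the answer bits $z_L$. For $z\in\{0,1\}$, put
$$F(L,z)=\operatorname{av}_L(W\,\mathbf 1[\text{output}=z]).$$
This function is determined by the record, the shifts and the suffixes. Moreover, $F(L,0)+F(L,1)$ has expectation at most 1. Lemma 4, applied to the answer bits, gives
$$\mathbb E\operatorname{av}_L\min\{1,F(L,z_L)\}\le\tfrac12+O(R^{-1/2}),$$
where the average is over all $K$ lines.

By (4), the left side is at least $\mathbb E\operatorname{av}_{\mu_{t+1}}(\gamma\,\mathbf 1[\text{correct}])-O(R^{-1/2})$. The expected average of $\gamma$ is at least $0.95$. So the success probability is at most $0.55+O(R^{-1/2})<0.6$. ∎

## 4. Packing box problems into a skyline instance

### 4.1 Parameters

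If $H<11\cdot30^6$, Theorem 1 only asserts that a probe is needed. Otherwise set
$$d=\min\left\{\lfloor k/3\rfloor,\ \left\lfloor \frac{H}{11\cdot30^6}\right\rfloor\right\}=\Theta(k),\qquad a=\lceil10\lg(Sw/n)\rceil.$$
Let $t\ge1$ be the largest integer with $d(30t)^{2t+4}\le H/11$. Then $t=\Omega(\varphi/\lg\varphi)$.

We assume $T\le dt/1000$ and derive a contradiction. Note that $d,t,T\le\lg n\le w\le R^{1/10}$ and $S\le n^2$.

For an integer $B$, put $A=BG$ and $M=A^{d-1}B^2$. Choose the largest $B$ for which $3dK\le n$. The choice $B=G^{40t}$ is feasible, because (3) then gives
$$3dK\le MG\le A^{d+1}\le G^{82dt}\le n.$$
Hence $B\ge G^{40t}$.

Since $K$ is proportional to $B^{d+1}$, maximality gives $K\ge n/(6d)$. It follows that $S\le KR\le MG$. All numerical assumptions of Proposition 5 hold for large $n$.

### 4.2 The distribution

Take $d$ independent box instances, called *layers*. Write their data as $D=(D_1,\dots,D_d)$.

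A *global query* is a tuple $Q=(x_1,\dots,x_d;y_1,\dots,y_d)$ of digits in $[A]$. Put
$$X_i=(x_1,\dots,x_i;\ y_i,\dots,y_d).$$
We regard $X_i$ as a level-1 query of layer $i$. Its root is $(x_{<i},y_{>i},\lfloor x_i/G\rfloor,\lfloor y_i/G\rfloor)$, and its coordinates are $x_i\bmod G$ and $y_i\bmod G$.

Given $D_i$, let $\rho_i(X_i)$ be the density of layer $i$'s query distribution relative to the uniform distribution. It is at most $G^2$, and it depends only on the data under the root of $X_i$. By (F1), its expectation is 1.

Let $\mathbf P$ be the distribution on pairs $(D,Q)$ with density $\prod_i\rho_i(X_i)$ relative to independent random $D$ and uniform $Q$. Under $\mathbf P$, the query $Q$ is uniform, and each pair $(D_i,X_i)$ is distributed as in the box problem.

For $i\le i'$, let $N_{i,i'}$ be the average of $\prod_{l\notin[i,i']}\rho_l(X_l)$ over all $Q$ with given $X_i$ and $X_{i'}$. Over random $D$,
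$$\mathbb EN_{i,i'}=1,\qquad\mathbb EN_{i,i'}^2\le(1-G^2/B)^{-2}=1+O(R^{-2}).\tag{7}$$
For the second bound, take two independent completions. A layer contributes a factor 1 if their roots in that layer differ, and at most $G^2$ otherwise. The layers above $i'$ with equal roots form an initial run, whose length is at least $m$ with probability at most $B^{-m}$. The same holds independently for the layers below $i$. Summing the two geometric series gives (7).

### 4.3 The points

Identify $Q$ with the point $(x_1x_2\cdots x_d,\ y_dy_{d-1}\cdots y_1)$, written in base $A$.

A leaf of layer $i$ fixes $x_{<i}$ and $y_{>i}$. By (F2), its queries form a product $\mathcal X\times\mathcal Y$ of digit pairs $(x_i,y_i)$. For this leaf, create

- a *row point* $(\min\mathcal X,y)$ for each $y\in\mathcal Y$;
- a *column point* $(x,\min\mathcal Y)$ for each $x\in\mathcal X$.

A digit pair $(x,y)$ is placed in the plane at
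$$(x_1\cdots x_{i-1}\,x\,0\cdots0,\ \ y_d\cdots y_{i+1}\,y\,0\cdots0).$$
Merge coinciding points. *Mark* a point if it is the row point of some row whose answer bit is 1.

Under $\mathbf P$, each $X_i$ belongs to a unique leaf. Call $Q$ *regular* if for every $i$ that leaf satisfies $x_i>\min\mathcal X>0$ and $y_i>\min\mathcal Y>0$. Then
$$\mathbf P(Q\text{ is not regular})\le2d/B+2d\,2^{-\ell_{t+1}}=O(1/R).$$

**Lemma 7.** Let $Q$ be regular. Let $p_i$ be the row point of $y_i$ and $p_i'$ the column point of $x_i$, in the leaf of $X_i$. The skyline of the points dominated by $Q$ is $\{p_1,p_1',\dots,p_d,p_d'\}$. The point $p_i$ is marked exactly when the answer to $X_i$ is 1, and $p_i'$ is unmarked.

*Proof.* All $2d$ points are dominated by $Q$. By regularity, in the listed order their abscissas strictly increase and their ordinates strictly decrease.

Let $p$ be a layer-$i$ point dominated by $Q$. Its abscissa is a multiple of $A^{d-i}$, so it is at most that of $p_i'$. Similarly, its ordinate is at most that of $p_i$. Suppose neither $p_i$ nor $p_i'$ dominates $p$. Then $p$ lies in the bounding box of their leaf, and on neither its left side nor its bottom side. By (F2), no layer-$i$ point lies there.

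Finally, the digits indexed by $i$ in both coordinates of $p_i$ and $p_i'$ are nonzero. So these points coincide with no point of another layer, and the claim about marks follows. ∎

As in [3], replace each unmarked point $(x,y)$ by $(2x+1,2y+1)$. Replace each marked point by the two points $(2x+1,2y)$ and $(2x,2y+1)$. Replace a query corner $(x,y)$ by $(2x+1,2y+1)$.

There are at most $3dK\le n$ points, with coordinates less than $2A^d\le n$. For regular $Q$, the skyline size is
$$2d+\sum_{i=1}^d(\text{answer to }X_i)\le3d\le k.\tag{8}$$

Cut off or pad the assumed query algorithm so that it always makes exactly $T$ probes. Fix its random bits so that
$$\mathbf P(Q\text{ is regular and is answered correctly})\ge\tfrac23-O(1/R).\tag{9}$$
From now on, $C_\tau(Q)$ denotes the $\tau$-th probe of this deterministic algorithm.

## 5. The direct sum

To solve one layer, we are free to choose the remaining digits of $Q$. We choose them gradually, so that most probes land in cells included in the advice.

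### 5.1 Simulation

Fix the memory, a set $V$ of cells, and a distribution $\nu$ on global queries. Call $J\subseteq\{1,\dots,T\}$ a *core* of $Q$ if

- $|J|\ge t$;
- $C_\tau(Q)\notin V$ for all $\tau\in J$;
- $\nu\{Q':C_\tau(Q')=C_\tau(Q)\text{ for all }\tau\in J\}\ge G^{-4|J|}$.

For each $\tau\le T$, sample every cell independently with probability $G^{-2}$.

**Lemma 8.** There is a randomized procedure that knows $\nu$, the cells of $V$ and the sampled cells, and makes at most $t$ probes. It either fails or returns a query together with the algorithm's output on that query. For every set $\mathcal E$ of queries without cores, fixed before the sampling, it returns a member of $\mathcal E$ with probability at least $\nu(\mathcal E)-3T/\sqrt G$.

*Proof.* The procedure maintains a measure $m$ on queries, initially $\nu$. Write $|m|$ for its total mass. Before step $\tau$, the procedure knows the contents of the first $\tau-1$ probes of every query in the support of $m$.

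At step $\tau$, call a cell $c\notin V$ *heavy* if $m(C_\tau=c)\ge G^{-3}|m|$. Form one class of queries for each heavy cell, and one class containing all other queries. Choose a class with probability $\pi$ equal to its share of $|m|$. Restrict $m$ to that class and divide it by $\pi$.

- If the class belongs to a heavy cell, probe that cell. Call the step *paid*.
- Otherwise, multiply $m(Q)$ by 1 if $C_\tau(Q)\in V$. If $C_\tau(Q)\notin V$, multiply it by $G^2$ when the cell is in the $\tau$-th sample, and by 0 when it is not.

After the $t$-th paid step, *abort* and freeze $m$. If $m$ becomes zero, it stays zero and the procedure fails. If neither happens, return a query drawn from $m/|m|$ after step $T$.

Each $m(Q)$ is a martingale. Choosing a class preserves $|m|$. Given the past, the expected absolute change of $|m|$ in one step is therefore at most
$$\Big(G^2\sum_{c\notin V\text{ not heavy}}m(C_\tau=c)^2\Big)^{1/2}\le|m|/\sqrt G.$$
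Thus the final measure satisfies $\mathbb E\big||m|-1\big|\le T/\sqrt G$. The probability of returning a member of $\mathcal E$ is consequently at least
$$\nu(\mathcal E)-T/\sqrt G-\mathbb E\big(\mathbf 1[\text{abort}]\,m(\mathcal E)\big).\tag{10}$$

For a set $I$ of $t$ steps, let $\chi_I$ indicate that the paid steps are exactly $I$. Let $\Pi$ be the product of the probabilities $\pi$ at the unpaid steps performed. At each step, $\mathbf 1[\text{unpaid}]/\pi$ has conditional expectation at most 1. Hence
$$\mathbb E(\chi_I/\Pi)\le1.$$

For two queries $Q,Q'$, let $J=\{\tau:C_\tau(Q)=C_\tau(Q')\notin V\}$. We claim that
$$\mathbb E\big(\chi_I\,\Pi\,m(Q)m(Q')\big)\le\nu(Q)\nu(Q')\,G^{3|J|}\,\mathbf 1[I\subseteq J].$$
Take conditional expectations one step at a time. At a step outside $I$, the powers of $\pi$ cancel. The remaining factor is at most $G^2$ if the step is in $J$, and at most 1 otherwise. At a step in $I$, the factor is at most $1/\pi\le G^3$ if the step is in $J$, and 0 otherwise. This proves the claim.

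Sum the claim over $Q,Q'\in\mathcal E$. Since $Q$ has no core,
$$\mathbb E\big(\chi_I\,\Pi\,m(\mathcal E)^2\big)\le\sum_{J\supseteq I}G^{-|J|}\le G^{-t}(1+1/G)^T\le4G^{-t}.$$
Cauchy–Schwarz now gives $\mathbb E(\chi_I\,m(\mathcal E))\le2G^{-t/2}$. There are at most $T^t$ sets $I$. So the last term of (10) is at most $2(T/\sqrt G)^t\le2T/\sqrt G$. ∎

### 5.2 Most layers have no core

Let $\nu_{i,X}$ be the distribution on global queries with $X_i=X$ that is proportional to $\prod_{l\ne i}\rho_l(X_l)$. It is defined when $N_{i,i}>0$, and *it does not depend on $D_i$*. An *$i$-core* of $Q$ is a core with respect to $\nu_{i,X_i}$.

**Lemma 9.** There is a set $V=V(D)$ of at most $M/G$ cells such that, with $\mathbf P$-probability $1-O(1/R)$, the query has an $i$-core for at most $7T/t$ layers $i$.

*Proof.* For $e\ge1$, define
$$\mathcal L_{i,e}(X)=\{c:\nu_{i,X}(C_\tau=c)\ge G^{-4te}\text{ for some }\tau\}.$$
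Let this list be empty if $\nu_{i,X}$ is undefined. Its size is at most $TG^{4te}\le B^{e/8}$.

Consider layers $i<i'$, and put $e=i'-i$. The tuples $X_i$ and $X_{i'}$ overlap in $\omega=(x_{\le i},y_{\ge i'})$, which has $A^{d+1-e}$ possible values. For each such pair of layers and each value of $\omega$, put into $V$ every cell that belongs to $\mathcal L_{i',e}(X_{i'})$ for at least a $B^{-e/2}$ fraction of the tuples $X_{i'}$ extending $\omega$. Then
$$|V|\le d\sum_{e\ge1}A^{d+1-e}B^{5e/8}\le2dMGB^{-3/8}\le M/G.$$

Say that $i$ and $i'$ *conflict* if $\mathcal L_{i,e}(X_i)\cap\mathcal L_{i',e}(X_{i'})$ contains a cell outside $V$. For fixed $D$ and uniform $Q$, the tuples $X_i$ and $X_{i'}$ are independent given $\omega$. A conflict then has probability at most $B^{e/8}B^{-e/2}=B^{-3e/8}$.

Under $\mathbf P$, the density of $(D,X_i,X_{i'})$ is at most $G^{2(e+1)}N_{i,i'}$. By (7) and Cauchy–Schwarz,
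$$\mathbf P(i,i'\text{ conflict})\le2G^{4e}B^{-3e/16}\le2B^{-e/16}.$$
Summing over pairs shows that, with probability $1-O(1/R)$, there is no conflict.

Assume there is none. For each layer $i$ that has a core, choose one core $J_i$. Assign to the layer the real interval with center $i$ and radius $|J_i|/t\ge1$.

If the intervals of $i<i'$ are disjoint, then $|J_i|,|J_{i'}|\le t(i'-i)$. An index $\tau\in J_i\cap J_{i'}$ would then make $C_\tau(Q)$ witness a conflict. So disjoint intervals have disjoint cores.

Greedily select disjoint intervals in order of decreasing radius. Their threefold dilations cover all the intervals. A dilated interval contains at most $6|J_i|/t+1\le7|J_i|/t$ integers. The selected cores have total size at most $T$, which proves the lemma. ∎

### 5.3 Proof of Theorem 1

We have $7T/t\le0.007d$. By (9) and Lemma 9, there is a layer $i$ for which the event
$$\mathcal E=\{Q\text{ is regular, is answered correctly, and has no }i\text{-core}\}$$
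satisfies $\mathbf P(\mathcal E)\ge2/3-0.007-O(1/R)$.

We solve the box problem on data $D_i$ as follows.

**Preprocessing.** Use shared random bits to generate the other layers and the samples of Lemma 8. Build the skyline structure. Let the advice consist of $V$ and the sampled cells, with their contents.

Since $S\le MG$, the expected length of the advice is $O(TRM/G)$. It exceeds $M/R$ with probability $O(1/R)$, and in that case we give no advice.

**Query.** On input $X$, run the procedure of Lemma 8 with $\nu_{i,X}$. If it returns a query in $\mathcal E$, equation (8) yields the answer to $X$, because the other layers are known.

For the analysis, take expectations over random $D$ and uniform $X$, and set $\nu_{i,X}(\mathcal E)=0$ when it is undefined. The success probability is at least
$$\mathbb E\big(\rho_i(X)\,\nu_{i,X}(\mathcal E)\big)-O(1/R).$$
On the other hand,
$$\mathbf P(\mathcal E)=\mathbb E\big(\rho_i(X)\,N_{i,i}\,\nu_{i,X}(\mathcal E)\big).$$
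Given $X$, the variables $\rho_i(X)$ and $N_{i,i}$ are independent. By (7), the two expectations therefore differ by at most $\mathbb E|N_{i,i}-1|=O(1/R)$.

The success probability is thus at least $2/3-0.007-O(1/R)>0.6$. Fixing the random bits contradicts Proposition 5. Hence $T>dt/1000=\Omega(k\varphi/\lg\varphi)$. ∎

**Distinct coordinates.** Ranking the points lexicographically by $(x,y)$ and by $(y,x)$ preserves dominance. Two tables of size $O(n)$ translate the queries. So Theorem 1 also holds for points with distinct coordinates, and in the next section we may assume that coordinates are distinct.

## 6. Proof of Theorem 3

### The structure

Let $\Delta=\Theta(\lg^{\varepsilon/3}n)$ be a power of two, where we may assume $\varepsilon<1$. Let $g=\lceil\log_\Delta(n+1)\rceil=\Theta(H)$. Build the complete $\Delta$-ary tree over the abscissas $[\Delta^g]$.

For a node $v$, let $P(v)$ be the list of points under $v$. Let $P^-(v)$ be the list of points under its left siblings. Both lists are sorted by ordinate. Their total length over all nodes is $O(ng\Delta)$.

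On every list we support four operations in constant time.

**(a)** *Return the point of a given rank.* For the lists $P(v)$, ball inheritance [4] does this with $O(n\lg^\varepsilon n)$ words in total. For $P^-(v)$, add a bit vector with select support over the parent's list.

**(b)** *Find the rightmost point in a rank interval, or find the next point in the list with a smaller abscissa.* This takes $O(1)$ bits per entry [5].

**(c)** *Find the rank interval of the ordinates with a given binary prefix, or report that there are none.* Weak prefix search [2] finds a nonempty such interval in constant time. It uses $O(\lg^\delta n)$ bits per entry, for any fixed $\delta>0$. One use of (a) checks the result.

**(d)** *For a base-$\Delta$ prefix that occurs in the list, return the bitmap of digits that follow it.* The first and last points of its interval show whether only one digit follows. Branching prefixes are fewer than list entries. Store their bitmaps under a minimal perfect hash function [6], using $O(\Delta)$ bits per entry.

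Including $O(1)$ words per list, the total space is $O(n\lg^\varepsilon n)$ words. We also store the counting structure of [3], and the structure of [10], which finds the rightmost point of a rectangle in $O(\lg\lg n)$ time.

### Queries

For a query $[x_1,x_2]\times[y_1,y_2]$, enumerate the skyline of $[0,x_2]\times[y_1,y_2]$ from right to left. Stop at the first point to the left of $x_1$.

Let $v_0,\dots,v_g$ be the path to the leaf $x_2+1$. The lists $P^-(v_1),\dots,P^-(v_g)$ partition the points with abscissa at most $x_2$ into *slabs*, ordered from left to right. Find the first skyline point, its slab, and its rank in that slab in $O(\lg\lg n)$ time. This rank is the first *starting rank*. Then repeat the following steps.

1. **Find the predecessor of $y_2$ in the current slab $i$.** Using (c) and (a), we can test whether some ordinate at most $y_2$ shares its first $j$ digits with $y_2$. The test is monotone in $j$. Find the largest successful $j$ by doubling search, starting from its value in the previously visited slab, or from 0 initially. This value never decreases, because successive predecessors increase. If $j=g$, the predecessor is $y_2$. Otherwise, (d) gives the largest following digit smaller than that of $y_2$, and (c) then gives the predecessor.

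2. **Report the slab's skyline points.** Find the rightmost point between the starting rank and the predecessor, report it, and move the starting rank just above it. Repeat until the interval is empty. The last point reported, $p$, is the predecessor.

3. **Find the next contributing slab.** For $l<i$, locate $p$ in $P(v_l)$ using (c). Use (b) to find the lowest point of that list that is above and to the left of $p$. Test whether it exists and has ordinate at most $y_2$. The test succeeds exactly when one of the slabs $l+1,\dots,i-1$ has a point with ordinate in $(p.y,y_2]$. Find the largest successful $l$ by doubling search downward from $i-1$. The next slab is $l+1$, and the point found gives its starting rank by (c). If no $l$ succeeds, stop.

Suppose $m\le\min\{k+1,g\}$ slabs are visited. A doubling search that moves a distance $e$ costs $O(\lg(2+e))$. Both kinds of search move monotonically through a range of length $g$. By concavity, their total cost is $O(m\lg(2+g/m))$.

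The function $m\lg(2+g/m)$ is increasing, so adding $O(k+\lg\lg n)$ gives the stated reporting time.

To count, run the same procedure. If it finds $g$ points, stop and use the structure of [3]. ∎

## References

1. S. Alstrup, G. S. Brodal, T. Rauhe. New data structures for orthogonal range searching. FOCS 2000.
2. D. Belazzougui, P. Boldi, R. Pagh, S. Vigna. Fast prefix search in little space, with applications. ESA 2010. arXiv:1804.04720.
3. G. S. Brodal, K. G. Larsen. Optimal planar orthogonal skyline counting queries. SWAT 2014. arXiv:1304.7959.
4. T. M. Chan, K. G. Larsen, M. Pătraşcu. Orthogonal range searching on the RAM, revisited. SoCG 2011.
5. J. Fischer. Combined data structure for previous- and next-smaller-values. Theoretical Computer Science, 2011. arXiv:1102.0395.
6. T. Hagerup, T. Tholey. Efficient minimal perfect hashing in nearly minimal space. STACS 2001.
7. C. Kejlberg-Rasmussen, Y. Tao, K. Tsakalidis, K. Tsichlas, J. Yoon. I/O-efficient planar range skyline and attrition priority queues. PODS 2013.
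8. S. Kushwaha, Y. Nekrich. New results on three-sided skyline range counting and reporting. SWAT 2026.
9. K. Marton. A simple proof of the blowing-up lemma. IEEE Transactions on Information Theory, 1986.
10. Y. Nekrich, G. Navarro. Sorted range reporting. SWAT 2012. arXiv:1204.4509.
11. R. Panigrahy, K. Talwar, U. Wieder. Lower bounds on near neighbor search via metric expansion. FOCS 2010.
12. M. Pătraşcu. Unifying the landscape of cell-probe lower bounds. SIAM Journal on Computing, 2011.
13. M. Pătraşcu, M. Thorup. Time-space trade-offs for predecessor search. STOC 2006. arXiv:cs/0603043.
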